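\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Span}[1]{\left\langle #1 \right\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{$q$-Analogs of Twofold Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2$-$(n,3,q+1)$ design over $\F_q$ is the $q$-analog of a twofold triple
system. It can exist only if $n\equiv 0,1 \pmod 3$, and when $n$ is even no
smaller index is possible. We prove that, for every prime power $q\ge 97$,
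such a design exists in every admissible dimension, with the five possible
exceptions $n=6,7,10,13,16$. Repeated blocks are allowed, and they can be
avoided when $n\ge 54$. For these fields this determines all the possible
indices of triple systems with $n\equiv 0,4\pmod 6$, apart from three
dimensions. The designs are built from a scattered subspace, from rank-metric
codes, and from linear families of trades. The existence of the $q$-Fano plane
remains open.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and write $[n]=(q^n-1)/(q-1)$. Subspaces of
dimension $1$, $2$, and $3$ of a vector space over $\F_q$ are called
\emph{points}, \emph{lines}, and \emph{planes}. Two subspaces are
\emph{disjoint} if their intersection is zero. A multiset of planes
\emph{covers} a line $j$ times if exactly $j$ of its members, counted with
multiplicity, contain the line. For $n\ge3$, a \emph{$2$-$(n,3,\lambda)_q$
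design}, or triple system of \emph{index} $\lambda$, is a multiset of planes of
$\F_q^n$, called \emph{blocks}, which covers every line $\lambda$ times. A
multiset is \emph{simple} if it has no repeated member.

For sets, the existence problem for triple systems was solved long ago.
Twofold triple systems exist exactly for $n\equiv0,1\pmod 3$~\cite{Bha43}, and
the divisibility conditions are sufficient for every index~\cite{Han61}.

Much less is known over finite fields. Thomas~\cite{Tho87} for $q=2$, and
Suzuki~\cite{Suz92} in general, constructed triple systems of index $q^2+q+1$
for all $n\ge7$ coprime to $6$. Further infinite families, with and without
repeated blocks, appear in~\cite{BKKL17,Ito98,WZW26}. The first nontrivial
design of index one, with $q=2$ and $n=13$, was found by
computer~\cite{BEOVW}. Keevash, Sah, and Sawhney~\cite{KSS} proved that the
divisibility conditions suffice for simple subspace designs once $n$ is large
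in terms of $q$ and the other parameters. For triple systems of index one, the
explicit bound $n\ge 10(q^2+q+1)$ was obtained very recently~\cite{STS26}.

In these general theorems the dimension has to grow with the field. The
difficulty of a small fixed dimension is shown by the $q$-Fano plane, a
$2$-$(7,3,1)_q$ design, whose existence is undecided for every $q$
(see~\cite{Kur26}). Etzion and Hooker~\cite{EtHo17} approached it by extending
subspaces of a smaller space. They obtained, for all $q$, a structure with the
parameters of its residual. This structure is a group divisible design of
index $q^2$~\cite{BKKNW}, so it leaves the lines of a spread uncovered. We
know of no published family of $2$-$(n,3,\lambda)_q$ designs, with $n\ge5$
fixed and $q$ unbounded, in which $\lambda<q^2+q+1$.

Here we reach the index $q+1$, the $q$-analog of the index two, in all but
five of the dimensions in which it is admissible.

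\begin{theorem}
\label{thm:main}
Let $q\ge97$ be a prime power, and let $n\ge3$ with
$n\notin\{6,7,10,13,16\}$. A $2$-$(n,3,q+1)_q$ design exists if and only if
$n\equiv0$ or $1\pmod3$. For such $n\ge54$ there is a simple one.
\end{theorem}

In even dimension $q+1$ divides the index of every triple system. So these
designs are the smallest possible ones there, and they play the role which
$q$-Steiner systems play in odd dimension. The theorem does not decide the
case $n=7$, and it says nothing about index one.

The paper proceeds as follows. Section~\ref{sec:nine} gives the necessary
conditions and a design in dimension nine. Section~\ref{sec:trades} describes
rank-metric codes and trades, and introduces trade spaces, which are the main
new ingredient. Trade spaces are constructed in Section~\ref{sec:spaces}. In
Section~\ref{sec:frames} they are used to build frames, which add three
dimensions to a design. The designs are assembled in
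Section~\ref{sec:construction}, and Section~\ref{sec:conclude} lists some open
problems.

\section{Necessary Conditions and a First Design}
\label{sec:nine}

\begin{lemma}
\label{lem:nec}
If a $2$-$(n,3,q+1)_q$ design exists, then $n\not\equiv2\pmod3$. If $n$ is
even and a $2$-$(n,3,\lambda)_q$ design exists, then $q+1$ divides $\lambda$.
\end{lemma}
\begin{proof}
A design of index $q+1$ has $[n][n-1]/[3]$ blocks, and
$[n][n-1]\equiv q+1\pmod{[3]}$ when $n\equiv2\pmod 3$. In a design of index
$\lambda$ each point is in $\lambda[n-1]/(q+1)$ blocks, and
$[n-1]\equiv1\pmod{q+1}$ when $n$ is even.
\end{proof}

From now on, a \emph{design} with no stated parameters is a triple system of
index $q+1$. In dimension three we take the whole space $q+1$ times, and in
dimension four we take every plane once. A \emph{plane spread} is a set of
planes which contains each point exactly once.

The next design comes from a maximum scattered subspace of $\F_{q^6}^3$. Such
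subspaces, of the shape used below, were constructed in~\cite{BGMP18}. That
they have only two intersection numbers with hyperplanes is due to Blokhuis
and Lavrauw~\cite{BlLa00}. We give a full proof since we also need a spread.

\begin{lemma}
\label{lem:nine}
For every $q$ there is a design in dimension nine in which all the members of
some plane spread are blocks of multiplicity $q+1$.
\end{lemma}
\begin{proof}
Let $L=\F_{q^3}$, and let $M\in\GL_3(q)$ be a Singer cycle. Define
$\phi:L^3\to L^3$ by $\phi(x)=Mx^{(q)}$, where $x^{(q)}$ is obtained by raising
each entry to the power $q$. We have $\phi^3=M^3$ and $\F_q[M^3]=\F_q[M]$.
Hence a $\phi$-invariant $L$-subspace is invariant under $M$, and so also under
$x\mapsto x^{(q)}$. It is therefore spanned by an $M$-invariant subspace of
$\F_q^3$, and is $0$ or $L^3$. Thus $x,\phi x,\phi^2x$ are independent over $L$
for every $x\neq0$.

Let $\omega\in\F_{q^2}\setminus\F_q$, with $\omega^2=\varepsilon+\delta\omega$
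and $\varepsilon,\delta\in\F_q$. Put $K=L\oplus\omega L=\F_{q^6}$ and
\[
V=\{x+\omega\,\phi x ~:~ x\in L^3\}\subset K^3 .
\]
This is an $\F_q$-space of dimension nine. For $\alpha,\beta\in L$ and $x\ne0$,
the vector $(\alpha+\beta\omega)(x+\omega\,\phi x)$ is in $V$ if and only if
\[
\beta x+(\alpha+\beta\delta)\phi x=\alpha^q\phi x+\varepsilon\beta^q\phi^2x ,
\]
that is, if and only if $\beta=0$ and $\alpha\in\F_q$. So every line of $V$
lies in exactly one $K$-hyperplane of $K^3$.

Let $i(H)=\dim_{\F_q}(H\cap V)\ge3$ for each of the $q^{12}+q^6+1$ hyperplanes
$H$. Counting vectors and pairs of vectors of $V$ gives
\[
\sum_H q^{i(H)}=q^{15}+q^{12}+q^9,\qquad
\sum_H q^{2i(H)}=q^{18}+q^{16}+q^{15}+q^{12}-q^7 .
\]
It follows that $\sum_H(q^{i(H)}-q^3)(q^{i(H)}-q^4)=0$, so $i(H)\in\{3,4\}$ for
all $H$. Take each section $H\cap V$ of dimension three $q+1$ times, and each
plane in a section of dimension four once. This is a design.

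Finally, let $H=Kx+K\phi x$ with $0\ne x\in L^3$. Then $y+\omega\,\phi y\in H$
if and only if both $y$ and $\phi y$ are in $Lx+L\phi x$, which means that
$y\in Lx$. These sections form the required spread.
\end{proof}

\section{Codes, Trades, and Trade Spaces}
\label{sec:trades}

In this section $\pi$ is a space of dimension three and $S$ is a space of
dimension $s\ge3$. The planes of $\pi\oplus S$ disjoint from $S$ are the
\emph{graphs} $\{w+c(w):w\in\pi\}$ of the maps $c\in\Hom(\pi,S)$. Similarly,
the lines disjoint from $S$ are the graphs of the linear maps $\ell\to S$,
where $\ell$ is a line of $\pi$.

By a \emph{code} we mean a subspace $C\subset\Hom(\pi,S)$ for which the
restriction $C\to\Hom(\ell,S)$ is bijective for every line $\ell$ of $\pi$.
These are the linear maximum rank distance codes of distance
two~\cite{Del78,Gab85}. A code has $q^s$ cosets, and the graphs from any one
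coset cover each line disjoint from $S$ once. A \emph{parallel class} is a set
of planes disjoint from $S$ which contains each point outside $S$ exactly
once.

We use the following coordinates. Let $\pi=\F_q^3$ and $S=K=\F_{q^s}$, and
identify $\Hom(\pi,S)$ with $K^3$ through $c(w)=c\cdot w$. A vector of $K^3$
has \emph{full rank} if its entries are independent over $\F_q$. For $u\in K^3$
of full rank, let
\[
C_u=\{c\in K^3 ~:~ c\cdot u=0\}.
\]

\begin{lemma}
\label{lem:code}
$C_u$ is a code, and its graphs split into $q^s$ parallel classes.
\end{lemma}
\begin{proof}
A map which vanishes on a line has the form $y\xi$, with $y\in K$ and
$0\ne\xi\in\F_q^3$. Since $\xi\cdot u\neq0$, it is in $C_u$ only for $y=0$. As
$C_u$ has dimension $2s$, it is a code. Each of the $[3]$ points of $\pi$ is
annihilated by just one of the $q^s+1$ one-dimensional $K$-subspaces of $C_u$.
Hence $C_u$ contains a vector $c_0$ of full rank. The cosets of $Kc_0$ in $C_u$
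give the parallel classes.
\end{proof}

Let $\kappa:\bigwedge^2\pi\to S$ be an injective linear map. Its image is a
plane $\sigma(\kappa)$. The maps $w\mapsto\kappa(a\wedge w)$, $a\in\pi$, form a
subspace $A(\kappa)$ of $\Hom(\pi,S)$ of dimension three. With each coset $Q$ of
$A(\kappa)$ we associate three sets of planes:
\begin{itemize}
\item $\cT_0(Q)$ consists of the $q^3$ graphs of the maps in $Q$.
\item $\cT_1(Q)$ consists of the planes spanned by the graph of $c|_\ell$ and
the point $\kappa(\bigwedge^2\ell)$, where $c\in Q$ and $\ell$ is a line of
$\pi$. There are $q$ such planes for each $\ell$.
\item $\cT_2(Q)$ consists of the planes $\Span{w+c(w),\,\kappa(w\wedge\pi)}$,
where $c\in Q$ and $0\ne w\in\pi$. There is one such plane \emph{over} each
point $\Span{w}$.
\end{itemize}
The planes of $\cT_i(Q)$ meet $S$ in dimension $i$. Together with
$\sigma(\kappa)$ they form the minimum trade of Krotov, Mogilnykh, and
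Potapov~\cite{KMP16}. Replacements of this kind in a lifted Gabidulin code were
used by Honold and Kiermaier~\cite{HoKi15} to obtain large packings.

\begin{lemma}
\label{lem:trade}
The sets $\cT_0(Q)\cup\cT_2(Q)$ and $\cT_1(Q)\cup\{\sigma(\kappa)\}$ cover the
same lines, and each of them covers these lines once.
\end{lemma}
\begin{proof}
After applying $w+y\mapsto w+y-c(w)$ for some $c\in Q$, we may assume that
$Q=A(\kappa)$. On $\pi\oplus\sigma(\kappa)$ consider the hyperbolic quadratic
form $w+y\mapsto w\wedge\kappa^{-1}(y)$, with values in
$\bigwedge^3\pi\cong\F_q$. All the planes in the statement are totally
singular. Their number is $2(q+1)(q^2+1)$, so they are all the generators of
the quadric. The two families of generators are distinguished by the parity of
the dimension of the intersection with $\sigma(\kappa)$. Every totally
singular line is in one generator of each family.
\end{proof}

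A \emph{trade space} for $\kappa$ is a subspace $F\subset\Hom(\pi,S)$ with the
following properties:
\begin{enumerate}
\item $F$ has dimension $s+1$ and contains $A(\kappa)$.
\item $F$ is contained in a code.
\item $\{c(w):c\in F\}=S$ for every nonzero $w\in\pi$.
\end{enumerate}
For a coset $F'$ of $F$, let $\cT_i(F')$ be the union of the sets $\cT_i(Q)$,
taken over the $q^{s-2}$ cosets $Q$ of $A(\kappa)$ in $F'$.

\begin{lemma}
\label{lem:cover}
Let $F'$ be a coset of a trade space for $\kappa$.
\begin{enumerate}
\item[(a)] The three unions which define the sets $\cT_i(F')$ are disjoint
unions. The set $\cT_2(F')$ consists of all the planes
$\Span{w+y,\kappa(w\wedge\pi)}$ with $0\ne w\in\pi$ and $y\in S$.
\item[(b)] $\cT_1(F')$ covers each line disjoint from $S$ as many times as
$\cT_0(F')$ does, and it covers no line of $S$.
\item[(c)] Let $0\ne w\in\pi$, $y\in S$, and let $P$ be a point of $S$. Then
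$\cT_1(F')$ covers $\Span{w+y,P}$ once if $P\subset\kappa(w\wedge\pi)$, and does
not cover it otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluation at $w$ induces a surjection $F/A(\kappa)\to S/\kappa(w\wedge\pi)$.
Both spaces have dimension $s-2$, so it is a bijection. This proves (a) for
$\cT_2$, and (a) is clear for $\cT_0$. A plane of $\cT_1(Q)$ contains the graph
of $c|_\ell$ for some $c\in Q$. By Lemma~\ref{lem:trade}, a second coset with
the same plane would contain another map with this restriction to $\ell$. This
is impossible since $F$ lies in a code. Parts (b) and (c) follow by summing
Lemma~\ref{lem:trade} over the cosets $Q$ and using~(a).
\end{proof}

In coordinates, let $R$ be a set of representatives of $K^*/\F_q^*$ which
contains $1$. For $r\in R$ define
\[
\kappa_r(a\wedge w)=r\,u\cdot(a\times w).
\]
Then $A(\kappa_r)=\{r\,u\times a:a\in\F_q^3\}\subset C_u$. If $F\subset C_u$ is
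a trade space for $\kappa_1$, then $rF\subset C_u$ is a trade space for
$\kappa_r$. The group $K^*/\F_q^*$ is regular on the points of $K$. Hence, for
every $w\neq0$ and every point $P$ of $K$,
\begin{equation}
\label{eq:singer}
\bigl|\{r\in R ~:~ P\subset\kappa_r(w\wedge\pi)\}\bigr|=q+1 .
\end{equation}
This identity is the source of the index $q+1$.

\section{Construction of Trade Spaces}
\label{sec:spaces}

We say that $s$ is \emph{good} if, for some $u\in K^3$ of full rank, $C_u$
contains a trade space for $\kappa_1$. It is convenient to pass to a dual
problem.

\begin{lemma}
\label{lem:dual}
Let $u$ have full rank, and let $H$ be an $\F_q$-hyperplane of $K$. Assume that
$C_u\cap H^3$ contains an $\F_q$-subspace $Z$ of dimension $s-1$ all of whose
nonzero vectors have full rank. Then $s$ is good.
\end{lemma}
\begin{proof}
The equation $c\times z=\beta(c,z)u$ defines a nondegenerate alternating
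$K$-bilinear form $\beta$ on $C_u$. Let $\tau:K\to\F_q$ be linear with kernel
$H$, and let $F=Z^\perp$ with respect to the nondegenerate form
$\tau\circ\beta$. Then $\dim F=s+1$. For $a\in\F_q^3$ and $z\in Z$ we have
$(u\times a)\times z=-(a\cdot z)u$ and $a\cdot z\in H$. Thus
$A(\kappa_1)\subset F$.

For $w\ne0$, the space $N_w=\{c\in C_u:c\cdot w=0\}$ has dimension one over $K$,
so $N_w^\perp=N_w$. Therefore $(F+N_w)^\perp=Z\cap N_w=0$. Hence $F+N_w=C_u$,
and evaluation at $w$ maps $F$ onto $K$.
\end{proof}

The first construction combines two fields of coprime degrees.

\begin{lemma}
\label{lem:3e}
For every $q$ and every $e\ge3$, the dimension $s=3e$ is good.
\end{lemma}
\begin{proof}
Let $L=\F_{q^3}\subset K$, with basis $1,\lambda_1,\lambda_2$ over $\F_q$. Let
$b=s-4$ and $B=\F_{q^b}=\F_q(\zeta)$. Since $3\nmid b$, the algebra
$N=L\otimes B=L(\zeta)$ is a field of degree $b$ over $L$. Put
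\[
\rho=-(\zeta^2+\lambda_1)/(\zeta+\lambda_2)\in N .
\]
The element $\zeta$ has degree at most two over $L(\rho)$, so $\rho$ has degree
$b$ or $b/2$ over $L$. This degree is at least $e$: for $e=3$ we have $b=5$,
and for $e\ge4$ we have $b/2\ge e$. Choose a monic irreducible $f\in L[x]$ of
degree $e$ with $f(\rho)\ne0$, and let $\theta\in K$ be a root of $f$. The vector
\[
u=(1,\ \theta,\ \lambda_1+\lambda_2\theta)
\]
has full rank.

In the algebra $K\otimes B=N[x]/(f)$, where $\theta$ is the class of $x$, let
\[
\eta=u_1\zeta^2+u_2\zeta+u_3=(\zeta+\lambda_2)(\theta-\rho).
\]
Write $(f(x)-f(\rho))/(x-\rho)=\sum_{j<e}f_j(\rho)x^j$, where $f_j$ is a monic
polynomial of degree $e-1-j$ over $L$. Then $\eta$ is invertible, and
$\eta^{-1}=\sum_{j<e}n_j\theta^j$ with
$n_j=-f_j(\rho)/\bigl((\zeta+\lambda_2)f(\rho)\bigr)$. The elements $n_j\in N$
are independent over $L$, because $\rho$ has degree at least $e$.

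Let $\tr:K\otimes B\to K$ be the $K$-linear extension of the trace of $B$ over
$\F_q$. On $N$ it is the trace to $L$. For $\gamma\in N$ define an
$\F_q$-linear map $h:B\to K$ by
\[
h(y)=\tr(\gamma y\eta^{-1})=\sum_{j<e}\tr(\gamma y n_j)\theta^j .
\]
If $y\ne0$ is fixed and $\gamma$ is uniformly random, then $h(y)$ is uniform in
$K$. It lies in $L$ with probability $q^{3-s}=q^{-b-1}$. There are fewer than
$q^b$ choices of $y$, so we can fix $\gamma$ such that $h(y)\notin L$ for all
$y\ne0$. Then $H=L\oplus h(B)$ is a hyperplane of $K$.

Let $Z\subset H^3$ consist of the vectors
\[
z=x(\lambda_1,\lambda_2,-1)+\bigl(h(\zeta^2y)-\tr(\gamma y),\ h(\zeta y),\ h(y)\bigr),
\qquad x\in L,\ y\in B .
\]
We have $u_1h(\zeta^2y)+u_2h(\zeta y)+u_3h(y)=\tr(\gamma y)$ and $u_1=1$, so
$z\cdot u=0$. If $y\ne0$, the entries of $z$ are independent over $\F_q$ even
modulo $L$. If $y=0$ and $x\ne0$, they form a basis of $L$. Thus $Z$ has
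dimension $3+b=s-1$ and Lemma~\ref{lem:dual} applies.
\end{proof}

The second construction uses a cubic curve with no point over $\F_q$.

\begin{lemma}
\label{lem:seven}
For every $q\ge3$, the dimension $s=7$ is good.
\end{lemma}
\begin{proof}
Choose $\theta\in K\setminus\F_q$ of nonzero trace, and an element of
$\F_{q^2}\setminus\F_q$ with the opposite trace. Let $f$ and $g$ be their
minimal polynomials. Then $fg$ is monic of degree nine and has no term of
degree eight. So there is a cubic form $G_1$ over $\F_q$ with
$G_1(1,t,t^3)=f(t)g(t)$, and $G_1(0,0,1)=1$. The irreducible cubic
$G_0=x_1^2x_3-x_2^3$ vanishes exactly at the points $(1:t:t^3)$ and $(0:0:1)$.
Hence $G_0$ and $G_1$ have no common projective zero over $\F_q$.

Let $E=\F_{q^2}$ and $\omega\in E\setminus\F_q$. Let $\Gamma$ be the plane curve
$G_1+\omega G_0=0$ over $E$. It contains no point with coordinates in $\F_q$.
It contains the point $u=(1,\theta,\theta^3)$, which has full rank and has degree
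seven over $E$.

The $q^{12}$-power Frobenius map fixes each of the at most three geometric
components of $\Gamma$, and it is transitive on the seven conjugates of $u$. So
one component contains all seven. A line or a conic meets $G_0=0$ in at most
six points. Therefore $\Gamma$ is geometrically integral, of arithmetic genus
one. It has two distinct smooth points $P_1,P_2$ over $E$: there are at least
$(q-1)^2$ such points if $\Gamma$ is smooth, and at least $q^2-1$ otherwise.
The line bundle $\cO_\Gamma(P_1-P_2)$ is nontrivial of degree zero, so it has no
nonzero section.

Let $\cL=\cO_\Gamma(1)\otimes\cO_\Gamma(P_1-P_2)$. By the Riemann--Roch theorem,
$H^0(\cL)$ and $H^0(\cL(1))$ have dimensions three and six over $E$. Thus
\[
Z'=\{z\in H^0(\cL)^3 ~:~ x_1z_1+x_2z_2+x_3z_3=0\}
\]
has dimension at least six over $\F_q$. We claim that the entries of a nonzero
$z\in Z'$ are independent over $\F_q$. If not, a change of coordinates over
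$\F_q$ makes $z_3=0$. The forms $x_1,x_2$ have no common zero on $\Gamma$, since
$(0:0:1)\notin\Gamma$. Hence $z_1/x_2=-z_2/x_1$ is a nonzero global section of
$\cO_\Gamma(P_1-P_2)$, a contradiction.

Trivialize $\cL$ at $u$. A nonzero section of a line bundle of degree three
cannot vanish at a point of degree seven. So evaluation at $u$ embeds
$H^0(\cL)$ in $\F_{q^{14}}$, as a set of size $q^6$. The field $\F_{q^{14}}$ has
$q^7+1$ one-dimensional $K$-subspaces, and hence one of them meets this set
only in zero. Compose the evaluation with a $K$-linear map $\F_{q^{14}}\to K$
which has this subspace as its kernel. We obtain an injective $\F_q$-linear map
$H^0(\cL)\to K$, whose image is a hyperplane $H$. It takes $Z'$ into
$C_u\cap H^3$, and takes nonzero vectors to vectors of full rank. Now apply
Lemma~\ref{lem:dual} to a six-dimensional subspace of the image.
\end{proof}

\section{Frames and Their Extensions}
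\label{sec:frames}

In this section and the next one we assume that $q\ge97$, and we put
\[
m=\lfloor (q+1)/2\rfloor\ge49 .
\]
For $m\le\mu\le q+1$, a \emph{$\mu$-frame} on $(\pi,S)$ is a multiset of planes
of $\pi\oplus S$ which covers
\begin{itemize}
\item each line disjoint from $S$ exactly $\mu$ times,
\item each line which meets $S$ in a point exactly $q+1$ times,
\item no line of $S$.
\end{itemize}
A $(q+1)$-frame together with a design on $S$ is a design on $\pi\oplus S$.

To build a frame we need one trade space for each $r\in R$. These spaces
overlap in the code. Random translations make the overlap small enough to be
absorbed by the $\mu$ copies of the code.

\begin{lemma}
\label{lem:frame}
Let $s\in\{7,9,12,15\}$, and let $F\subset C_u$ be a trade space for $\kappa_1$.
There is a $\mu$-frame on $(\pi,K)$ which contains every graph of $C_u$, and
which contains $\cT_1(F')$ for some coset $F'$ of $F$.
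\end{lemma}
\begin{proof}
Choose $d_r\in C_u$, for $r\in R$, uniformly and independently. For $c\in C_u$
let $\nu(c)$ be the number of $r$ with $c\in d_r+rF$. Each of these $[s]$
independent events has probability $q^{1-s}$. Therefore
\[
\Pr[\nu(c)\ge m]\le\binom{[s]}{m}q^{(1-s)m}
<\frac1{m!}\Bigl(\frac q{q-1}\Bigr)^m<\frac2{m!},
\]
where we used $m/(q-1)<\ln2$. Also $|C_u|=q^{2s}\le(2m)^{30}$. We have
$m!>2(2m)^{30}$ for $m=49$, because $49!>10^{62}$. The inequality persists for
larger $m$, because $m+1>(1+1/m)^{30}$. So the $d_r$ can be chosen with
$\nu(c)<m$ for all $c$.

Take the planes of $\cT_1(d_r+rF)$, defined with $\kappa_r$, for each $r\in R$.
Add the graph of each $c\in C_u$ with multiplicity $\mu-\nu(c)\ge1$. By
Lemma~\ref{lem:cover} and~\eqref{eq:singer} this is a $\mu$-frame.
\end{proof}

When there are many parallel classes, the trade spaces can be placed over
different planes, and they do not overlap at all.

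\begin{lemma}
\label{lem:extend}
Let $\cF$ be a $\mu$-frame on $(\pi,S)$ which contains $q^9$ parallel classes,
no two with a common plane. Let $K=\F_{q^k}$, where $k\in\{7,9\}$. Then there is
a simple $\mu$-frame on $(\pi,S\oplus K)$. For $k=9$ it again contains $q^9$
parallel classes, no two with a common plane.
\end{lemma}
\begin{proof}
Fix a trade space $F\subset C_u\subset K^3$ for $\kappa_1$. Identify each plane
$B$ of $\cF$ with $\pi=\F_q^3$, using the projection along $S$ when $B$ is
disjoint from $S$. If $B$ has multiplicity $j$, then $j\le q+1$. Choose $j$
distinct cosets of $C_u$ in $\Hom(B,K)$, including $C_u$ itself, and take their
graphs. These planes are distinct. They cover a line disjoint from $K$ as many
times as $\cF$ covers its projection to $\pi\oplus S$, which is the required
number. They cover no line which meets $K$.

Since $|R|=[k]<q^9$, we can give each $r\in R$ its own parallel class. For each
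plane $B$ in the class of $r$, replace $\cT_0(rF)$ by $\cT_1(rF)$ inside
$B\oplus K$. By Lemma~\ref{lem:cover}, this does not affect the lines disjoint
from $K$. The new planes meet $S\oplus K$ in a point, so they contain no line of
$S\oplus K$. The remaining lines have the form $\Span{v+y,P}$, where
$v\in(\pi\oplus S)\setminus S$, $y\in K$, and $P$ is a point of $K$. Let $w$ be
the projection of $v$ to $\pi$. Each parallel class has one plane through $v$.
So the class of $r$ covers this line once if $P\subset\kappa_r(w\wedge\pi)$, and
does not cover it otherwise. By~\eqref{eq:singer} the total is $q+1$.

A new plane determines its point in $K$ and its projection to $\pi$, and these
determine $r$. Its projection to $\pi\oplus S$ then determines $B$. By
Lemma~\ref{lem:cover}(a), the frame is simple.

Finally, some parallel class of $\cF$ was not used. Over each of its planes we
still have all the graphs of $C_u$. By Lemma~\ref{lem:code} they give $q^k$
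parallel classes of the new frame.
\end{proof}

\begin{lemma}
\label{lem:allframes}
Let $s\in\{7,9,12,15\}$, or let $s\ge16$ and $s\not\equiv2\pmod3$. Let
$\kappa:\bigwedge^2\pi\to S$ be injective and let $m\le\mu\le q+1$. There is a
$\mu$-frame $\cF$ on $(\pi,S)$ with the following additional properties.
\begin{enumerate}
\item[(a)] If $s=7$, then $\cF$ contains $\cT_1(F')$ for a coset $F'$ of a trade
space for $\kappa$.
\item[(b)] If $s\ge16$, then $\cF$ is simple, and there are $q$ cosets $Q$ of
$A(\kappa)$ such that $\cF$ contains $\cT_1(Q)$ and no plane of
$\cT_0(Q)\cup\cT_2(Q)$. The sets $\cT_i(Q)$ of these cosets are pairwise
disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\GL(S)$ is transitive on the injective maps $\kappa$, so it is enough
to treat one of them. For $s\le15$ use Lemmas~\ref{lem:3e}, \ref{lem:seven},
and~\ref{lem:frame}. Every other $s$ has the form $s_0+9j$ or $s_0+9j+7$, with
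$s_0\in\{9,12,15\}$. The frame of Lemma~\ref{lem:frame} for $s_0$ has enough
parallel classes by Lemma~\ref{lem:code}. Apply Lemma~\ref{lem:extend} $j$ times
with $k=9$, and then once with $k=7$ if needed.

For (b), consider the last extension, and let $B$, the graph of a map $b$, be a
plane in the class of $r=1$. Take $q$ of the cosets $Q_0$ of $A(\kappa_1)$ in
$F$, and let $Q=\{(b,c):c\in Q_0\}$. The planes of $\cT_0(Q)$ were removed and
those of $\cT_1(Q)$ were inserted. A frame contains no plane of $\cT_2(Q)$,
since such a plane contains a line of $S$. Disjointness follows from
Lemma~\ref{lem:cover}(a).
\end{proof}

\section{Construction of the Designs}
\label{sec:construction}

A plane spread is \emph{heavy} in a design if each of its members is a block of
multiplicity at least $m$.

\begin{lemma}
\label{lem:zero}
For every $n\ge9$ divisible by three there is a design in dimension $n$ with a
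heavy spread.
\end{lemma}
\begin{proof}
For $n=9$ this is Lemma~\ref{lem:nine}. Given such a design on $S$, add an
$m$-frame on $(\pi,S)$ and $q+1-m\ge m$ copies of the graphs of a code $C_u$.
The result is a design on $\pi\oplus S$. The heavy spread of $S$ and one
parallel class of $C_u$ form a heavy spread.
\end{proof}

\noindent
{\bf The product construction.}
Let $\cD$ be a design on $W$ with a heavy spread $\cP$, and let the dimension of
$S$ be as in Lemma~\ref{lem:allframes}. We form a multiset $\cE$ of planes of
$W\oplus S$. For each distinct block $B$ of $\cD$, of multiplicity $\mu$:
\begin{enumerate}
\item if $B\in\cP$, take a $\mu$-frame on $(B,S)$;
\item if $B\notin\cP$, take the graphs from $\mu$ distinct cosets of a code in
$\Hom(B,S)$, including the code itself.
\end{enumerate}
The frames and the codes may be chosen separately for each $B$.

\begin{lemma}
\label{lem:product}
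$\cE$ covers no line of $S$, and it covers every other line of $W\oplus S$
exactly $q+1$ times. If the frames are simple, then so is $\cE$.
\end{lemma}
\begin{proof}
A line disjoint from $S$ is covered as many times as $\cD$ covers its projection
to $W$. A line which meets $S$ in a point lies in $B\oplus S$ for a unique
$B\in\cP$, and only the frame on $(B,S)$ covers it. Each plane of $\cE$ projects
onto its block $B$, or onto a line of $B$ with $B\in\cP$. Hence different blocks
contribute different planes.
\end{proof}

It remains to cover the lines of $S$. We have no design in dimension seven, so
we start there with a solution in which some planes have negative
multiplicity, and remove those planes by trades. The general idea of
correcting a signed design by trades is a standard one; see~\cite{KSS}.

\begin{lemma}
\label{lem:nineteen}
There is a design in dimension $19$.
\end{lemma}
\begin{proof}
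Let $\cD$ be a design with a heavy spread $\cP$ on a space $W$ of dimension
$12$. Let $S=\pi_0\oplus Y$, where $\dim\pi_0=3$ and $\dim Y=4$.

\medskip\noindent
{\bf A signed design on $S$.}
We use a covering of the type considered in~\cite{Etz14}. The lines of $Y$ can
be partitioned into $[3]$ line spreads~\cite{Beu74}. Index them as $\Sigma_x$ by
the points $\Span{x}$ of $\pi_0$. Let $\cC$ consist of the graphs of a code in
$\Hom(\pi_0,Y)$, and of all the planes $\Span{x+y,\ell}$ with $y\in Y$ and
$\ell\in\Sigma_x$. The set $\cC$ covers each line of $Y$ exactly $q^2$ times, and
every other line of $S$ once. Let $\sigma_1,\ldots,\sigma_N$, where $N=q^4-1$,
be a list in which each plane of $Y$ appears $q-1$ times. This list covers each
line of $Y$ exactly $q^2-1$ times. Hence, for any choices in the product
construction, the signed multiset
\begin{equation}
\label{eq:signed}
\cE+(q+1)\,\cC-(q+1)\sum_{i=1}^N\sigma_i
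\end{equation}
covers every line of $W\oplus S$ exactly $q+1$ times.

\medskip\noindent
{\bf The choice of blocks.}
We choose blocks $B_1,\ldots,B_N$ of $\cD$ whose $N[3]$ points lie in $N[3]$
distinct members of $\cP$. This can be done greedily. Counted with
multiplicity, $\cD$ has $[12][11]/[3]>q^{19}$ blocks, and each point is in
$[11]$ of them. At most $(q+1)[12]$ blocks contain a line of a member of $\cP$.
At most $N[3]^2[11]$ blocks meet a member of $\cP$ which was already used. The
sum of these two numbers is less than $9q^{18}$.

\medskip\noindent
{\bf The choice of codes and frames.}
Let $\kappa^i:\bigwedge^2B_i\to\sigma_i$ be an isomorphism. By
Lemma~\ref{lem:seven} and the action of $\GL(S)$, the code over $B_i$ can be
chosen to contain a trade space for $\kappa^i$. Let $Q_{i,0},\ldots,Q_{i,q}$ be
distinct cosets of $A(\kappa^i)$ in this trade space.

As $w$ runs over the points of $B_i$, the line
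$\ell_{i,w}=\kappa^i(w\wedge B_i)$ runs over the lines of $\sigma_i$. For each
pair $(i,w)$ choose a plane $\sigma_{i,w}\in\cC$ which contains $\ell_{i,w}$.
These planes can be chosen distinct. Indeed, a line of $Y$ occurs for $q^2-1$
pairs and lies in $q^2$ planes of $\cC$, and a plane of $\cC$ contains at most
one line of $Y$.

Let $\pi_{i,w}$ be the member of $\cP$ through $w$. Choose an isomorphism
$\kappa^{i,w}:\bigwedge^2\pi_{i,w}\to\sigma_{i,w}$ which maps $w\wedge\pi_{i,w}$
onto $\ell_{i,w}$. On $(\pi_{i,w},S)$ use the frame of
Lemma~\ref{lem:allframes}(a) for $\kappa^{i,w}$. There is no conflict between
these choices, since the planes $\pi_{i,w}$ are distinct.

By Lemma~\ref{lem:cover}(a), the planes over $w$ in
$\cT_2(Q_{i,0}),\ldots,\cT_2(Q_{i,q})$ are distinct. By the same lemma there are
distinct cosets $Q_{i,w,0},\ldots,Q_{i,w,q}$ of $A(\kappa^{i,w})$ such that
$\cT_2(Q_{i,w,j})$ and $\cT_2(Q_{i,j})$ have the same plane over $w$, and such
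that the sets $\cT_1(Q_{i,w,j})$ are disjoint subsets of this frame.

\medskip\noindent
{\bf The trades.}
Add to~\eqref{eq:signed} the two sums
\begin{align*}
&\sum_{i,j}\bigl(\cT_1(Q_{i,j})+\sigma_i-\cT_0(Q_{i,j})-\cT_2(Q_{i,j})\bigr),\\
&\sum_{i,w,j}\bigl(\cT_0(Q_{i,w,j})+\cT_2(Q_{i,w,j})-\cT_1(Q_{i,w,j})-\sigma_{i,w}\bigr),
\end{align*}
where $0\le j\le q$. By Lemma~\ref{lem:trade}, every line is still covered
$q+1$ times. Each negative term is now cancelled by its own positive term:
\begin{itemize}
\item the $q+1$ negative copies of $\sigma_i$ in~\eqref{eq:signed}, by the first
sum;
\item the sets $\cT_0(Q_{i,j})$, by the graphs of the code over $B_i$;
\item the plane of $\cT_2(Q_{i,j})$ over $w$, by the same plane in
$\cT_2(Q_{i,w,j})$;
\item the sets $\cT_1(Q_{i,w,j})$, by the frame on $(\pi_{i,w},S)$;
\item the $q+1$ negative copies of $\sigma_{i,w}$, by $(q+1)\,\cC$.
\end{itemize}
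All the multiplicities are therefore nonnegative, and we have a design.
\end{proof}

The same trades can be used to remove repeated blocks.

\begin{lemma}
\label{lem:simple}
There are simple designs in dimensions $54$ and $55$.
\end{lemma}
\begin{proof}
Let $\dim W=36$ and $\dim S\in\{18,19\}$. By Lemmas~\ref{lem:zero}
and~\ref{lem:nineteen}, there are a design on $W$ with a heavy spread $\cP$, and
a design $\cD'$ on $S$. The design $\cD'$ has at most $[19][18]/[3]<2q^{33}$
blocks, so fewer than $q^{33}$ distinct planes are repeated in it. Since
$|\cP|=[36]/[3]>q^{33}$, each repeated plane $\sigma$ can be given its own
member $\pi_\sigma$ of $\cP$.

Form $\cE$ with the simple frames of Lemma~\ref{lem:allframes}(b). On
$(\pi_\sigma,S)$ use a map $\kappa$ with image $\sigma$. Then $\cE+\cD'$ is a
design, and its only repeated blocks are those of $\cD'$. If $\sigma$ has
multiplicity $j\le q+1$, take $j-1$ of the $q$ cosets $Q$ of
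Lemma~\ref{lem:allframes}(b). For each of them, replace $\cT_1(Q)$ and one copy
of $\sigma$ by $\cT_0(Q)\cup\cT_2(Q)$. By Lemma~\ref{lem:trade} we still have a
design. The planes inserted for $\sigma$ are distinct and were not blocks
before. They project onto $\pi_\sigma$ or onto a point of $\pi_\sigma$, so they
differ from the planes inserted for any other repeated plane. The design is
now simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}, and the dimensions three and four were
treated after it. Lemma~\ref{lem:zero} gives $n=9,12,15,\ldots$. Starting from
Lemma~\ref{lem:nineteen} and adding $(q+1)$-frames from
Lemma~\ref{lem:allframes} gives $n=19,22,25,\ldots$. Starting from
Lemma~\ref{lem:simple} and adding simple $(q+1)$-frames gives simple designs for
all $n\ge54$ with $n\not\equiv2\pmod3$.
\end{proof}

Taking copies of these designs and using Lemma~\ref{lem:nec}, we obtain all the
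possible indices in two residue classes.

\begin{cor}
Let $q\ge97$, and let $n\ge4$ satisfy $n\equiv0$ or $4\pmod6$ and
$n\notin\{6,10,16\}$. A $2$-$(n,3,\lambda)_q$ design exists if and only if $q+1$
divides $\lambda$.
\end{cor}

For fixed $q$, the theorem of Keevash, Sah, and Sawhney~\cite{KSS} provides a
simple $2$-$(n,3,q+1)_q$ design for all sufficiently large
$n\not\equiv2\pmod 3$. We apply it to the finitely many $q<97$.

\begin{cor}
Among all the pairs $(q,n)$ in which $q$ is any prime power, $n\ge3$,
$n\equiv0$ or $1\pmod3$, and $n\notin\{6,7,10,13,16\}$, at most finitely many
have no $2$-$(n,3,q+1)_q$ design.
\end{cor}

\section{Conclusions and Future Research}
\label{sec:conclude}

Over every field with at least $97$ elements, the $q$-analog of the existence
theorem for twofold triple systems holds in all but at most five dimensions.
In particular, there are triple systems with the smallest admissible index in
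dimension $12$ over all these fields. In dimension nine the index $q+1$ is
attained over every field.

The method does not reach the dimension of the $q$-Fano plane, because there is
no trade space for $s=4$. To see this, compose the maps of such a space $F$
with the projection $S\to S/\sigma(\kappa)$. As $F/A(\kappa)$ has dimension two,
the resulting linear forms on $\pi$ have a common zero $w\ne0$. Then
$c(w)\in\sigma(\kappa)$ for all $c\in F$, contrary to the definition.

The following problems remain open.
\begin{itemize}
\item Is there a $2$-$(7,3,q+1)_q$ design for infinitely many $q$? A $q$-Fano
plane taken $q+1$ times would be one. For $q\ge97$, such a design and a frame
would also settle $n=10$.
\item Settle the dimensions $6$, $10$, $13$, and $16$.
\item Remove the condition $q\ge97$. This bound comes from the random
translations in Lemma~\ref{lem:frame}.
\item Construct simple designs of index $q+1$ for all large $q$ in the
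admissible dimensions from $9$ to $52$.
\end{itemize}

\end{document}
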